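\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CA}{{\mathcal A}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\hCW}{{\widehat\CW}}
\newcommand{\SF}{{\mathscr F}}
\newcommand{\SM}{{\mathscr M}}
\newcommand{\SN}{{\mathscr N}}
\newcommand{\DR}{{\mathbb R}}
\newcommand{\DZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\fp}{{\mathfrak p}}
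\newcommand{\gen}{{\mathrm{gen}}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{Wall crossing for sheaves on the alcoves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiebig and Lanini defined a category $\bS$ of sheaves on the set of affine alcoves of a root system and proved that it is stable under wall crossing functors. We give a short, self-contained proof of their theorem for all base rings. It rests on a closed formula for the wall crossing functor over an arbitrary open set. Once all positive coroots but one are inverted, this formula splits into summands that are visibly sheaves. The general case follows by intersecting localizations.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a new proof of the main result of \cite{FL1}, which says that the wall crossing functors preserve a certain category $\bS$ of sheaves on the alcoves. In \cite{FL2}, Fiebig and Lanini use this result to construct projective objects in $\bS$, and they show that these objects encode the simple characters of reductive groups in characteristics above the Coxeter number.

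Here is a rough description of the setting. Let $\CA$ be the set of alcoves of a root system $R$. A base ring $T$ determines a partial order, hence a topology, on $\CA$, and also a commutative $T$-algebra $\CZ$. One first defines a category $\bP$ of flabby presheaves of $\CZ$-modules on $\CA$. The objects of $\bS$ are those objects of $\bP$ that are root reflexive sheaves and remain so after flat base change. A wall reflection $s$ acts on $\CA$ from the right and gives rise to a functor $\vartheta_s\colon\bP\to\bP$. This functor is characterized by the rule $\vartheta_s\SM(\CJ)=\CZ\otimes_{\CZ^s}\SM(\CJ)$ for open sets with $\CJ=\CJ s$ (\cite[Theorem 7.1]{FL1}), and it preserves $\bS$ (\cite[Theorem 7.9]{FL1}). We prove both statements, as Theorems \ref{thm-char} and \ref{thm-main}.

The difficulty lies in the open sets with $\CJ\ne\CJ s$, for which $\CJ s$ need not be open. Our starting point is that an object $\SM$ of $\bP$ nevertheless has a natural module of sections over $\CJ s$. In these terms, for every open set $\CJ$,
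$$
\vartheta_s\SM(\CJ)=\bigl\{\bigl((a+\delta b)|_{\CJ},\,(a-\delta b)|_{\CJ s}\bigr)\bigm| a,b\in\SM(\CA)\bigr\},
$$
where $\delta\in\CZ$ records the coroot of the $s$-wall of each alcove. The characterization of $\vartheta_s$ and its compatibility with base change can be read off from this. Now suppose that at most one positive coroot is not invertible. Then $\CA$ falls into two parts. On the first, $\delta$ is invertible and the formula gives $\SM(\CJ)\oplus\SM(\CJ s)$. On the second, $\delta$ is a scalar up to sign and the formula gives $\SM(\CJ\cup\CJ s)\oplus\SM(\CJ\cap\CJ s)$. For a general base ring, a diagram chase then shows that $\vartheta_s\SM$ is the intersection of its localizations, and an intersection of sheaves is a sheaf.

Several ingredients come from earlier work. Recovering a module from its generic and subgeneric localizations is the method of Andersen, Jantzen and Soergel \cite{AJS}, and \cite{FL1} uses it as well. The first of the two splittings above is \cite[Lemma 7.3]{FL1}. The exactness of our sequence \eqref{eq-seq} is a reformulation of \cite[Proposition 7.8]{FL1}, and the diagram chase is adapted from the proof of \cite[Theorem 7.9]{FL1}. Wall crossing functors on an earlier variant of $\bS$ are constructed in \cite{FL0}. Abe \cite{Abe} proves a related stability result for finitely generated bimodules with a standard filtration, hypotheses that objects of $\bS$ need not satisfy. Our formula can be seen as an analogue for presheaves of his description of the generic decomposition of $M*B_s$.

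What is new here is the closed formula, the second splitting, and the deduction of the sheaf property from reflexivity. They replace the admissible families, the rigidity statement, the twisting functors and the gluing of $s$-invariant sections in \cite{FL1}. We also do not need the results of \cite{Lus} on the generic order. No lemma of \cite{FL1} is assumed. Apart from basic facts on alcoves and on flatness, the only result we quote is Kaplansky's theorem that projective modules over a local ring are free \cite{Kap}. Sections \ref{sec-posets} to \ref{sec-sheaves} contain the definitions and some elementary lemmas, and Section \ref{sec-wcf} contains the proof.

\section{Presheaves on partially ordered sets}\label{sec-posets}

This section fixes terminology and records two consequences of finite support.

Let $(\CX,\preceq)$ be a partially ordered set. We call $\CJ\subset\CX$ \emph{open} if $B\preceq A$ and $A\in\CJ$ imply $B\in\CJ$, and we write $\CY_\preceq$ for the smallest open set containing $\CY\subset\CX$. All presheaves $\SF$ are presheaves of modules with $\SF(\emptyset)=0$. A presheaf is \emph{flabby} if its restriction maps are surjective. It is \emph{supported on $\CY$} if $\SF(\CJ)\to\SF((\CJ\cap\CY)_\preceq)$ is bijective for all open $\CJ$. Equivalently, $\SF(\CJ)\to\SF(\CJ')$ is bijective whenever $\CJ'\subset\CJ$ are open and have the same intersection with $\CY$. It is \emph{finitary} if it is supported on a finite set.

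\begin{lemma}\label{lem-fin}
Let $\SF$ be supported on the finite set $\CK$.
\begin{enumerate}
\item If $\SF$ is also supported on $\CY$, then it is supported on $\CK\cap\CY$.
\item If $\SF$ satisfies the sheaf axiom for finite covers, then it is a sheaf.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that one element $A\in\CK\setminus\CY$ can be dropped from $\CK$. Let $\CJ'\subset\CJ$ be open sets that agree on $\CK\setminus\{A\}$. We may assume $A\in\CJ\setminus\CJ'$. In the chain of open sets
$$
\CJ'\subset\CJ'\cup\{B\mid B\prec A\}\subset\CJ'\cup\{B\mid B\preceq A\}\subset\CJ
$$
the outer inclusions are equalities on $\CK$, and the middle one is an equality on $\CY$. So all three restriction maps are bijective.

(2) Given compatible sections on a cover of $\CJ$, choose a finite subfamily that covers $\CJ\cap\CK$. Gluing over it yields a unique element of $\SF(\CJ)$. This element does not change if we add another member of the cover to the subfamily, so it restricts to all of the given sections.
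\end{proof}

\section{Alcove geometry}

We recall the topologies on the set of alcoves and prove the two facts about wall reflections that we need. For background see \cite[Chapter 4]{Hum}.

\subsection{Alcoves and base rings}
Let $R\subset V$ be a finite irreducible root system with positive roots $R^+$, Weyl group $\CW$ and coweight lattice $X^\vee$. For $\alpha\in R^+$ and $n\in\DZ$ let $s_{\alpha,n}$ be the reflection $\lambda\mapsto\lambda-(\langle\lambda,\alpha^\vee\rangle-n)\alpha$ of $V$, and put $s_{\pm\alpha}=s_{\alpha,0}$. The fixed hyperplanes of these reflections cut $V$ into the set $\CA$ of \emph{alcoves}. The reflections generate the group $\hCW=\CW\ltimes\DZ R$, which acts simply transitively on $\CA$. We write $\CV$ for the finite set of $\DZ R$-orbits in $\CA$. The group $\CW$ acts on $\CV$.

Let $k$ be a field of characteristic $\ne2$ such that any two distinct positive coroots are linearly independent in $X^\vee\otimes_\DZ k$ (the \emph{GKM condition}). Let $S$ be the symmetric algebra of $X^\vee\otimes_\DZ k$. The letters $T$ and $T'$ always denote commutative, unital, flat $S$-algebras.\footnote{If $T$ is graded, one works with graded modules. All our maps are then homogeneous, and we suppress gradings.} By flatness, each coroot $\alpha^\vee$ is a non-zero-divisor on $T$, and also on $T/\beta^\vee T$ for $\beta\ne\pm\alpha$. Set
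$$
I_T=\{\alpha\in R^+\mid\alpha^\vee\text{ is not invertible in }T\}.
$$
Let $T^\emptyset$ be obtained from $T$ by inverting all positive coroots, and $T^\alpha$, for $\alpha\in R^+$, by inverting all of them except $\alpha^\vee$. Then $|I_{T^\ast}|\le1$ for all $\ast\in R^+\cup\{\emptyset\}$.

\begin{definition}
The algebra $T$ is \emph{saturated} if the group generated by $\DZ R$ and the $s_{\alpha,n}$ with $\alpha\in I_T$ contains no $s_{\beta,m}$ with $\beta\notin I_T$. It is a \emph{base ring} if it is saturated and all projective $T$-modules are free.
\end{definition}

If $|I_T|\le1$, then this group is $\DZ R$ or $\{1,s_\alpha\}\ltimes\DZ R$, so $T$ is saturated.

\subsection{Topologies}
We call a pair of alcoves $(A,B)$ a \emph{$T$-step} if either $B=A+\gamma$ with $\gamma\in\DZ_{\ge0}R^+$, or $B=s_{\alpha,n}(A)$ with $\alpha\in I_T$ and $\langle\cdot,\alpha^\vee\rangle<n$ on $A$. In both cases the translation or reflection moves each point of the closure of $A$ by a vector in $\DR_{\ge0}R^+$. Hence the $T$-steps generate a partial order $\preceq_T$. We denote the resulting space by $\CA_T$ and call its open sets \emph{$T$-open}. If $T'$ is a $T$-algebra, then $I_{T'}\subset I_T$, so $T$-open sets are $T'$-open.

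The translation steps alone define a space $\CA_\gen$, whose open sets we call \emph{generically open}. Every $T$-open set is generically open. If $\CU$ is generically open and $x\in\CV$, then $\CU\cap x$ is generically open, and we put
$$
\CU_x:=(\CU\cap x)_{\preceq_T}.
$$

\subsection{Reflections at alcove walls}
For the rest of the article, $s$ is the reflection at a wall of the fundamental alcove $A_e$. For $A=w(A_e)$ with $w\in\hCW$ set $As=ws(A_e)$. The involution $A\mapsto As$ commutes with $\hCW$. Hence it acts on $\CV$ and preserves the generically open sets. The alcoves $A$ and $As$ share a facet, and they are mirror images in the only reflection hyperplane that separates them.

Let $\alpha_A\in R$ be the root perpendicular to this hyperplane that points from $A$ to $As$. It depends only on the orbit $x\in\CV$ of $A$, so we also write $\alpha_x$. We have
\begin{equation}\label{eq-root}
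xs=s_{\alpha_x}x,\qquad\alpha_{xs}=-\alpha_x,\qquad\alpha_{wx}=w(\alpha_x)\quad\text{for }w\in\CW.
\end{equation}
If $\alpha_A\in I_T$, then $A\preceq_TAs$. For $\CU\subset\CA$ put $\CU^\sharp=\CU\cup\CU s$ and $\CU^\flat=\CU\cap\CU s$.

\begin{lemma}\label{lem-open}
Let $\CJ$ be $T$-open. Then $\CJ^\sharp$ and $\CJ^\flat$ are $T$-open. If $\alpha_A^\vee$ is invertible in $T$ for all $A\in\CJ$, then $\CJ s$ is $T$-open.
\end{lemma}

\begin{proof}
Let $(A,B)$ be a $T$-step. Then $(As,Bs)$ is a $T$-step too, unless $B$ arises from $A$ by reflection in the hyperplane between $A$ and $As$. Outside this exceptional case, $B\in\CJ$ implies $A\in\CJ$, and $B\in\CJ s$ implies $A\in\CJ s$. In the exceptional case $A=Bs$ and $\alpha_A\in I_T$. This case is harmless for the $s$-invariant sets $\CJ^\sharp$ and $\CJ^\flat$, and under the additional hypothesis it cannot occur with $B\in\CJ s$.
\end{proof}

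\begin{lemma}\label{lem-trace}
Let $\CU$ be generically open and $x\in\CV$. Then both $\CU_x$ and $\CU_x^\sharp:=(\CU_x)^\sharp$ meet $x$ exactly in $\CU\cap x$.
\end{lemma}

\begin{proof}
Let $p(A)$ be the barycenter of the common facet of $A$ and $As$. The map $p$ is $\hCW$-equivariant, $p(As)=p(A)$, and $p(A)$ lies in the closure of $A$.\footnote{Points of an alcove or of its closure are used in the same way in \cite[Lemma 3.10]{FL1} and \cite[Section 2.1]{Abe}. Choosing the point on the wall takes care of $s$-invariance as well.} Let $B\in\CU_x^\sharp\cap x$. Then $B\preceq_TA$ or $Bs\preceq_TA$ for some $A\in\CU\cap x$. Write $A=B+\gamma$ with $\gamma\in\DZ R$. In either case $\gamma=p(A)-p(B)$ lies in $\DR_{\ge0}R^+\cap\DZ R=\DZ_{\ge0}R^+$. Hence $B\in\CU$.
\end{proof}

\section{The structure algebra}

Here we recall the algebra $\CZ$ and describe induction from its $s$-invariants.

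\subsection{$\CZ$-modules}
The \emph{structure algebra} is
$$
\CZ=\CZ_T=\Bigl\{(z_x)\in\bigoplus_{x\in\CV}T\Bigm|z_x\equiv z_{s_\beta x}\bmod\beta^\vee\text{ for all }x\in\CV,\ \beta\in R^+\Bigr\}.
$$
By flatness $\CZ_T=\CZ_S\otimes_ST$. The congruences for $\beta\notin I_T$ are vacuous, so $\CZ_{T^\emptyset}=\bigoplus_xT^\emptyset$.

For a $\CZ$-module $L$ and $\ast\in R^+\cup\{\emptyset\}$ write $L_\ast=L\otimes_TT^\ast$. We call $L$ \emph{root torsion free} if all coroots act injectively on it. Then $L\subset L_\alpha\subset L_\emptyset$, and $L$ is called \emph{root reflexive} if moreover $L=\bigcap_{\alpha\in R^+}L_\alpha$.

The idempotents of $\CZ_{T^\emptyset}$ decompose $L_\emptyset$ into summands indexed by $\CV$. For root torsion free $L$, the \emph{stalk} $L^x$ is the image of $L$ in the summand with index $x$. So $L\subset\bigoplus_xL^x$, and $z\in\CZ$ acts on $L^x$ by the scalar $z_x$. We write $m_x$ for the components of $m\in L$. The functor $L\mapsto L^x$ preserves injections and surjections, and it commutes with flat base change.

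\subsection{$s$-invariants}
Define an involution $\eta$ of $\CZ$ by $\eta(z)_x=z_{xs}$, and let $\CZ^s$ be its fixed subalgebra. We write $L^\eta$ for the module $L$ with the action twisted by $\eta$. Put
$$
\delta=(\alpha_x^\vee)_{x\in\CV}.
$$
By \eqref{eq-root} we have $\delta_{s_\beta x}=\delta_x-\langle\beta,\alpha_x^\vee\rangle\beta^\vee$, so $\delta\in\CZ$, and $\eta(\delta)=-\delta$. The next lemma is standard (compare \cite[Section 5]{Fie}).

\begin{lemma}\label{lem-ind}
\begin{enumerate}
\item The elements $1,\delta$ form a basis of $\CZ$ over $\CZ^s$.
\item For root torsion free $L$, the $\CZ$-linear map
$$
\CZ\otimes_{\CZ^s}L\to L\oplus L^\eta,\qquad1\otimes a+\delta\otimes b\mapsto(a+\delta b,\,a-\delta b),
$$
is injective. In particular, $\CZ\otimes_{\CZ^s}L$ is root torsion free, and the $x$-component of $1\otimes a+\delta\otimes b$ vanishes if and only if $(a+\delta b)_x=0$ and $(a-\delta b)_{xs}=0$.
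\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $2$ is invertible and $\delta$ is a non-zero-divisor, we only have to show that each $z$ with $\eta(z)=-z$ lies in $\delta\CZ^s$. Since $2z_x=z_x-z_{xs}\in\delta_xT$, we can write $z_x=\delta_xy_x$ with $y_x=y_{xs}\in T$. If $\beta=\pm\alpha_x$, then $y_{s_\beta x}=y_x$. Otherwise $\delta_x(y_x-y_{s_\beta x})\equiv z_x-z_{s_\beta x}\equiv0$ modulo $\beta^\vee$, and we can cancel $\delta_x$. So $y\in\CZ^s$.

(2) The map is $z\otimes m\mapsto(zm,\eta(z)m)$. It is injective because $2\delta$ acts injectively on $L$. The last claim follows from $(L^\eta)^x=L^{xs}$.
\end{proof}

\section{Sheaves on the alcoves}\label{sec-sheaves}

In this section we define the categories $\bP_T$ and $\bS_T$. The one new point is that an object of $\bP_T$ has sections over all generically open sets. With this understood, base change is just extension of scalars.

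\subsection{The support condition}
A presheaf $\SF$ of $\CZ$-modules on $\CA_T$ is called root torsion free, or root reflexive, if all of its modules of sections are. A root torsion free $\SF$ satisfies the \emph{support condition} if for each $x\in\CV$ the presheaf $\SF^x\colon\CJ\mapsto\SF(\CJ)^x$ is supported on $x$. This means that $\SF(\CJ)^x\to\SF(\CJ_x)^x$ is bijective for all $T$-open $\CJ$.

\begin{definition}
The category $\bP_T$ consists of the flabby, finitary, root torsion free presheaves of $\CZ$-modules on $\CA_T$ that satisfy the support condition.
\end{definition}

Let $\SF$ be flabby and root torsion free. For generically open $\CU$ set
$$
\SF^+(\CU):=\im\Bigl(\SF(\CA)\to\bigoplus_{x\in\CV}\SF(\CU_x)^x\Bigr).
$$
This is a flabby, root torsion free presheaf on $\CA_\gen$. Its restriction to the $T$-open sets is the quotient of $\SF$ that is called $\SF^+$ in \cite[Section 5.3]{FL1}.

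\begin{lemma}\label{lem-plus}
\begin{enumerate}
\item We have $\SF^+(\CU)^x=\SF(\CU_x)^x=\SF^+(\CU\cap x)$.
\item The restriction of $\SF^+$ to $\CA_T$ satisfies the support condition, and applying $(\cdot)^+$ to it gives back $\SF^+$.
\item If $\SF$ is in $\bP_T$, then $\SF^+$ agrees with $\SF$ on $\CA_T$ and is finitary on $\CA_\gen$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from flabbiness and $\SF(\emptyset)=0$. Lemma \ref{lem-trace} gives $(\CU_x)_x=\CU_x$. So $\SF^+(\CU)^x=\SF^+(\CU_x)^x$ by (1), and this yields both claims in (2).

(3) For $T$-open $\CJ$ the map $\SF(\CJ)\to\bigoplus_x\SF(\CJ)^x=\bigoplus_x\SF(\CJ_x)^x$ is injective, so $\SF^+(\CJ)=\SF(\CJ)$. Let $\SF$ be supported on the finite set $\CK$. By Lemma \ref{lem-fin}, $\SF^x$ is supported on $\CK\cap x$. If $\CU'\subset\CU$ agree on $\CK$, then $\CU'_x\subset\CU_x$ agree on $\CK\cap x$ by Lemma \ref{lem-trace}. So the surjection $\SF^+(\CU)\to\SF^+(\CU')$ is bijective on all stalks, hence bijective.
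\end{proof}

From now on we write $\SM(\CU)$ for $\SM^+(\CU)$ if $\SM$ is in $\bP_T$. The terms ``sheaf'' and ``root reflexive'' still refer to the $T$-open sets only. By part (1) of the lemma, restriction gives an embedding
\begin{equation}\label{eq-orbits}
\SM(\CU)\subset\bigoplus_{x\in\CV}\SM(\CU\cap x),
\end{equation}
and $z\in\CZ$ acts on the summand $\SM(\CU\cap x)=\SM(\CU)^x$ by $z_x$.

\subsection{Base change}
Let $T\to T'$ be flat and let $\SM$ be in $\bP_T$. As in \cite[Section 5.5]{FL1}, set $\SM\boxtimes_TT':=\SF^+$, where $\SF$ is the presheaf $\CJ\mapsto\SM(\CJ_{\preceq_T})\otimes_TT'$ on $\CA_{T'}$.

\begin{lemma}\label{lem-bc}
For all generically open $\CU$ we have $(\SM\boxtimes_TT')(\CU)=\SM(\CU)\otimes_TT'$. In particular, $\SM\boxtimes_TT'$ is in $\bP_{T'}$, and base change is transitive.
\end{lemma}

\begin{proof}
Since $T$-open sets are $T'$-open, $\SF((\CU\cap x)_{\preceq_{T'}})=\SM((\CU\cap x)_{\preceq_T})\otimes_TT'$. Stalks and images commute with flat base change, which proves the formula. The rest follows from Lemma \ref{lem-plus}.
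\end{proof}

\begin{definition}
For a base ring $T$, let $\bS_T$ be the full subcategory of those $\SM$ in $\bP_T$ for which $\SM\boxtimes_TT'$ is a root reflexive sheaf on $\CA_{T'}$ for every flat homomorphism $T\to T'$ of base rings, the identity included.
\end{definition}

We want to apply this condition to the rings $T^\ast$. The following lemma spares us the question of whether projective modules over them are free.

\begin{lemma}\label{lem-local}
Let $\SM$ be in $\bS_T$, and let $T\to T'$ be flat with $|I_{T'}|\le1$. Then $\SM\boxtimes_TT'$ is a sheaf.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-fin} it suffices to treat finite covers $\CJ=\bigcup_i\CJ_i$ by $T'$-open sets. We have to show that
$$
0\to\SM(\CJ)\to\bigoplus_i\SM(\CJ_i)\to\bigoplus_{i,j}\SM(\CJ_i\cap\CJ_j)
$$
is exact after tensoring with $T'$. This can be checked over $T'_\fp$ for each prime ideal $\fp$ of $T'$. The ring $T'_\fp$ is saturated, and it is a base ring by Kaplansky's theorem. So $\SM\boxtimes_TT'_\fp$ is a sheaf, and the $\CJ_i$ are $T'_\fp$-open.
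\end{proof}

\section{Wall crossing functors}\label{sec-wcf}

We first establish the closed formula and deduce the characterization of $\vartheta_s$. Then we evaluate the formula in the case $|I_T|\le1$, and finally we intersect localizations.

\subsection{A closed formula}
Let $\SM$ be in $\bP_T$. By Lemmas \ref{lem-open} and \ref{lem-ind},
$$
\epsilon_s\SM(\CJ):=\CZ\otimes_{\CZ^s}\SM(\CJ^\sharp)
$$
defines a flabby, root torsion free presheaf on $\CA_T$. The \emph{wall crossing functor} is given by $\vartheta_s\SM:=(\epsilon_s\SM)^+$. For $a,b\in\SM(\CA)$ and generically open $\CU$ put
$$
[a,b]_\CU:=\bigl((a+\delta b)|_\CU,\,(a-\delta b)|_{\CU s}\bigr)\in\SM(\CU)\oplus\SM(\CU s)^\eta.
$$

\begin{proposition}\label{prop-formula}
Sending $1\otimes a+\delta\otimes b$ to $[a,b]_\CU$ identifies
$$
\vartheta_s\SM(\CU)=\{[a,b]_\CU\mid a,b\in\SM(\CA)\},
$$
compatibly with restrictions. In particular, $\vartheta_s\SM$ is in $\bP_T$, and for flat $T\to T'$ we have $(\vartheta_s\SM)\boxtimes_TT'=\vartheta_s(\SM\boxtimes_TT')$.
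\end{proposition}

\begin{proof}
Both sides are quotients of $\epsilon_s\SM(\CA)$, so we compare the kernels. Fix $x\in\CV$. By Lemma \ref{lem-trace}, the $s$-invariant set $\CU_x^\sharp$ meets $x$ in $\CU\cap x$, hence it meets $xs$ in $\CU s\cap xs$. So the stalks of $\SM(\CU_x^\sharp)$ at $x$ and $xs$ are $\SM(\CU\cap x)$ and $\SM(\CU s\cap xs)$. By Lemma \ref{lem-ind}, the element $1\otimes a+\delta\otimes b$ maps to zero in $\epsilon_s\SM(\CU_x)^x$ if and only if $a+\delta b$ vanishes on $\CU\cap x$ and $a-\delta b$ vanishes on $\CU s\cap xs$. By \eqref{eq-orbits}, this holds for all $x$ if and only if $[a,b]_\CU=0$.

If $\SM$ is supported on $\CK$ as a presheaf on $\CA_\gen$, then the formula shows that $\vartheta_s\SM$ is supported on $\CK^\sharp$. So $\vartheta_s\SM$ is in $\bP_T$ by Lemma \ref{lem-plus}. The last claim follows from the formula and Lemma \ref{lem-bc}, since images commute with flat base change.
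\end{proof}

\begin{theorem}\label{thm-char}
The natural map $\epsilon_s\SM(\CJ)\to\vartheta_s\SM(\CJ)$ is an isomorphism for all $\SM$ in $\bP_T$ and all $s$-invariant $T$-open sets $\CJ$. Up to isomorphism, $\vartheta_s$ is the only functor $\bP_T\to\bP_T$ that receives a natural transformation from $\epsilon_s$ with this property.
\end{theorem}

\begin{proof}
For $\CJ=\CJ s$, Proposition \ref{prop-formula} identifies the map with the injection of Lemma \ref{lem-ind}, for $L=\SM(\CJ)$, onto its image.

Let $\vartheta'$ be another such functor, and let $\CJ$ be any $T$-open set. By the support condition and Lemma \ref{lem-trace}, $\vartheta'\SM(\CJ)$ is the image of $\vartheta'\SM(\CA)$ in $\bigoplus_x\vartheta'\SM(\CJ_x^\sharp)^x$. Only $s$-invariant sets occur here. So this image is identified, naturally in $\SM$ and $\CJ$, with the image of $\epsilon_s\SM(\CA)$ in $\bigoplus_x\epsilon_s\SM(\CJ_x^\sharp)^x=\bigoplus_x\epsilon_s\SM(\CJ_x)^x$, which is $\vartheta_s\SM(\CJ)$.
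\end{proof}

\subsection{The generic and subgeneric cases}
For $T$-open $\CJ$ consider the complex of $T$-modules
\begin{equation}\label{eq-seq}
0\to\SM(\CJ^\sharp)\xrightarrow{\ \iota\ }\vartheta_s\SM(\CJ)\xrightarrow{\ \partial\ }\SM(\CJ^\flat)\to0,
\end{equation}
where $\iota(a|_{\CJ^\sharp})=[a,0]_\CJ$ and $\partial[a,b]_\CJ=b|_{\CJ^\flat}$. The map $\partial$ is well defined because on $\CJ^\flat$ the two entries of $[a,b]_\CJ$ differ by $2\delta b$, and $2\delta$ acts injectively. It is surjective since $\SM$ is flabby. The complex is compatible with flat base change.

\begin{proposition}\label{prop-subgen}
Suppose that $|I_T|\le1$ and that $\SM\in\bP_T$ is a sheaf. Then $\vartheta_s\SM$ is a sheaf, and \eqref{eq-seq} is exact for all $T$-open $\CJ$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the union of the orbits $x$ for which $\delta_x$ is invertible, and let $\Lambda=\CA\setminus\Omega$. Either $\Lambda$ is empty, or $I_T=\{\alpha\}$ and $\Lambda$ is the union of the orbits with $\alpha_x=\pm\alpha$. By \eqref{eq-root}, both sets are stable under $s$ and under the $s_{\alpha,n}$ with $\alpha\in I_T$. So they are $T$-open, and their characteristic functions lie in $\CZ$. By \eqref{eq-orbits}, every $\SN$ in $\bP_T$ therefore satisfies $\SN(\CJ)=\SN(\CJ\cap\Omega)\oplus\SN(\CJ\cap\Lambda)$. Hence we can treat open subsets of $\Omega$ and of $\Lambda$ separately.

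\emph{The case $\CJ\subset\Omega$.} The tuple that is $\delta_x^{-1}$ on $\Omega$ and $0$ on $\Lambda$ lies in $\CZ$. So $\delta$ acts bijectively on $\SM(\Omega)$, and Proposition \ref{prop-formula} gives
$$
\vartheta_s\SM(\CJ)=\SM(\CJ)\oplus\SM(\CJ s)^\eta.
$$
By Lemma \ref{lem-open}, $A\mapsto As$ is a homeomorphism of $\Omega$, so both summands are sheaves on $\Omega$. The kernel of $\partial$ consists of the pairs that agree on $\CJ\cap\CJ s$. So the exactness of \eqref{eq-seq} is the sheaf axiom of $\SM$ for the cover $\CJ^\sharp=\CJ\cup\CJ s$.

\emph{The case $\CJ\subset\Lambda$.} Let $x\subset\Lambda$ be an orbit. If $\alpha_x=\alpha$, then $A\preceq_TAs$ for all $A\in x$, so $\CJ s\cap x\subset\CJ\cap x$. If $\alpha_x=-\alpha$, then both relations are reversed. Thus
\begin{equation}\label{eq-swap}
(\CJ^\sharp\cap x,\ \CJ^\flat\cap x)=
\begin{cases}
(\CJ\cap x,\ \CJ s\cap x)&\text{if }\alpha_x=\alpha,\\
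(\CJ s\cap x,\ \CJ\cap x)&\text{if }\alpha_x=-\alpha.
\end{cases}
\end{equation}
The two sets trade places exactly where $\delta$ changes from $\alpha^\vee$ to $-\alpha^\vee$. So, by \eqref{eq-orbits}, we have $[a,b]_\CJ=0$ if and only if $a+\alpha^\vee b$ vanishes on $\CJ^\sharp$ and $a-\alpha^\vee b$ vanishes on $\CJ^\flat$. Given the first condition, the second says that $b$ vanishes on $\CJ^\flat$. Hence
$$
\vartheta_s\SM(\CJ)\to\SM(\CJ^\sharp)\oplus\SM(\CJ^\flat),\qquad[a,b]_\CJ\mapsto\bigl((a+\alpha^\vee b)|_{\CJ^\sharp},\,b|_{\CJ^\flat}\bigr),
$$
is a well defined injective $T$-linear map. It is surjective by flabbiness and compatible with restrictions. It turns $\iota$ and $\partial$ into the inclusion of the first summand and the projection onto the second, so \eqref{eq-seq} is exact. By \eqref{eq-swap}, the operations $\sharp$ and $\flat$ commute with unions and intersections of open subsets of $\Lambda$. So both summands are sheaves on $\Lambda$.
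\end{proof}

\subsection{Stability of $\bS$}
Now let $T$ be arbitrary again.

\begin{proposition}\label{prop-global}
Let $\SM\in\bP_T$ be root reflexive, and suppose that $\SM\boxtimes_TT^\ast$ is a sheaf for all $\ast\in R^+\cup\{\emptyset\}$. Then $\vartheta_s\SM$ is a root reflexive sheaf.
\end{proposition}

\begin{proof}
Write $\SN=\vartheta_s\SM$. All $T$-open sets are $T^\ast$-open. So by Propositions \ref{prop-formula} and \ref{prop-subgen}, each presheaf $\CJ\mapsto\SN(\CJ)_\ast$ is a sheaf on $\CA_T$, and \eqref{eq-seq} becomes exact over each $T^\ast$.

Let $n\in\bigcap_\alpha\SN(\CJ)_\alpha$. Then $\partial n\in\bigcap_\alpha\SM(\CJ^\flat)_\alpha=\SM(\CJ^\flat)$, so there is $n'\in\SN(\CJ)$ with $\partial n'=\partial n$. For each $\alpha$, the element $n-n'$ has a preimage under $\iota$ in $\SM(\CJ^\sharp)_\alpha$. These preimages coincide, since $\iota$ is injective over $T^\emptyset$. They define an element $m\in\bigcap_\alpha\SM(\CJ^\sharp)_\alpha=\SM(\CJ^\sharp)$, and $n=n'+\iota(m)$ lies in $\SN(\CJ)$. So $\SN$ is root reflexive.

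This says that $\SN$ is the intersection of the subsheaves $\SN(\cdot)_\alpha$ of the sheaf $\SN(\cdot)_\emptyset$. An intersection of subsheaves is a sheaf.
\end{proof}

\begin{remark}
If $n\in\SN(\CJ)$ and $\partial n=0$, we can take $n'=0$. So \eqref{eq-seq} is exact over $T$ itself.
\end{remark}

\begin{theorem}\label{thm-main}
Let $T$ be a base ring. If $\SM$ is in $\bS_T$, then so is $\vartheta_s\SM$.
\end{theorem}

\begin{proof}
Let $T\to T'$ be a flat homomorphism of base rings, and put $\SM'=\SM\boxtimes_TT'$. By assumption $\SM'$ is root reflexive. By Lemmas \ref{lem-bc} and \ref{lem-local}, each $\SM'\boxtimes_{T'}(T')^\ast=\SM\boxtimes_T(T')^\ast$ is a sheaf. So Proposition \ref{prop-global} shows that $\vartheta_s\SM'$ is a root reflexive sheaf, and $\vartheta_s\SM'=(\vartheta_s\SM)\boxtimes_TT'$ by Proposition \ref{prop-formula}.
\end{proof}

\end{document}
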